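\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\LPSW}{\mathrm{LPSW}}
\newcommand{\DPSW}{\mathrm{DPSW}}
\newcommand{\shat}{\widehat{s}}
\newcommand{\Shat}{\widehat{S}}
\newcommand{\Sscr}{\mathcal{S}}
\newcommand{\Xscr}{\mathcal{X}}
\newcommand{\Pbb}{\mathbb{P}}

\title{A Short Proof of the Linear Programming Metaconverse for Slepian-Wolf Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the finite blocklength metaconverse of Jose and Kulkarni for Slepian-Wolf coding. The full theorem is obtained, including the assertion that the metaconverse bounds the value of the linear programming (LP) relaxation of the problem. No dual variables are constructed and no point-to-point converse is needed. Instead, every feasible point of the relaxation is shown to obey one counting inequality for each subset of the encoders. The metaconverse is a weighted sum of these inequalities, and its nonlinear term is contributed by the empty subset. The argument holds for any number of encoders, and it also shows that the relaxation can be strictly stronger than the metaconverse.
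\end{abstract}

\section{Introduction}

The least error probability of a multiterminal code of a given length can rarely be computed, so finite blocklength analysis depends on good lower bounds, or converses. One source of these is linear programming. The coding problem is relaxed to a linear program, and the value of that program is then bounded from below \cite{matthews,jk17}. With several terminals the program becomes large, and such bounds become laborious to verify. This paper shows that for the Slepian-Wolf problem \cite{sw} the verification takes a few lines.

Let $S=(S_1,S_2)$ have distribution $P$ on a finite set $\Sscr=\Sscr_1\times\Sscr_2$, whose elements may be pairs of strings of any fixed length. Encoder $i$ sees only $S_i$ and sends a symbol from $\Xscr_i=\{1,\dots,M_i\}$. The decoder receives both symbols without noise and must recover $S$. The best code solves
\[
\boxed{\quad\SW\qquad \min_{f_1,f_2,g}\ \Pbb[\Shat\neq S]
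\qquad\text{s.t.}\quad X_i=f_i(S_i),\quad Y=(X_1,X_2),\quad \Shat=g(Y).\quad}
\]

Jose and Kulkarni \cite{jk19} relaxed SW to a linear program LPSW, with dual DPSW. Their main result \cite[Theorem IV.4]{jk19} is a lower bound on the value of DPSW, and hence of SW, which improves on the converse of Miyake and Kanaya \cite{mk}. To prove it, they construct dual feasible points for three point-to-point problems. A synthesis theorem then merges these nonlinearly into a feasible point of DPSW, a program with twelve families of variables and seven families of constraints.

The closest later work is that of Chen, Effros and Kostina \cite{cek}. They view correct decoding as a composite hypothesis test, extending the approach of \cite{ppv}, and use a variational lemma \cite[Lemma 10]{cek} to show that the resulting converse is equivalent to that of \cite{jk19}. Their argument, like the classical one \cite{mk}, \cite[Lemma 7.2.2]{han}, rests on counting the source pairs that a code decodes correctly. It gives the bound for codes. This does not imply the bound for LPSW, which minimizes over a larger set.

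We carry out the count directly on LPSW. Its constraints are non-signaling conditions, as used in channel coding by Matthews \cite{matthews} and, for three parties, by Fawzi and Ferm\'e \cite{ff}. The counting and non-signaling ideas are due to the works just cited. Our contribution is to combine them in one inequality, valid for every subset of the encoders and every feasible point, from which the whole theorem follows by summation. This replaces the point-to-point programs and the synthesis theorem of \cite{jk19}, and it requires none of the hypothesis testing theory of \cite{cek}. The only result we quote is the duality theorem of linear programming.

Section~\ref{sec:lp} states the relaxation and Section~\ref{sec:main} proves the metaconverse. Section~\ref{sec:disc}, which the proof does not need, uses the same method to strengthen the bound.

\subsection{Notation}
We write $s=(s_1,s_2)$ and $\shat$ for elements of $\Sscr$, and $x,y$ for elements of $\Xscr_1\times\Xscr_2$. The letters $A$ and $B$ always denote \emph{complementary} subsets of $\{1,2\}$. We put $s_A=(s_i)_{i\in A}$, likewise $x_A$ and $y_A$, and $M_A=\prod_{i\in A}M_i$. The empty tuple takes exactly one value, so a sum or maximum over $s_\emptyset$ has one term, and $M_\emptyset=1$. In subscripts, $\{1\},\{2\},\{1,2\}$ are shortened to $1,2,12$. The optimal value of a problem is denoted by $\OPT(\cdot)$.

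\section{Linear Programming Relaxation of the Slepian-Wolf Problem}\label{sec:lp}

\subsection{LP Relaxation}
For each $B\subseteq\{1,2\}$, the relaxation has nonnegative variables $T_B(x_B|s_B)$ and $W_B(x_B,\shat\,|s_B,y)$, with $T_\emptyset$ fixed at $1$. The first describes the encoders in $B$, and the second describes those encoders together with the decoder. Writing $T=T_{12}$ and $W=W_{12}$, the program is
\begin{align*}
\LPSW\qquad \min\quad &\sum_{s}P(s)\sum_y\sum_{\shat\neq s}W(y,\shat\,|s,y)\\
\text{s.t.}\quad
&\sum_{x_i}T_B(x_B|s_B)=T_{B\setminus\{i\}}(x_{B\setminus\{i\}}|s_{B\setminus\{i\}}),\tag{L1}\\
&\sum_{x_i}W_B(x_B,\shat\,|s_B,y)=W_{B\setminus\{i\}}(x_{B\setminus\{i\}},\shat\,|s_{B\setminus\{i\}},y),\tag{L2}\\
&\sum_{\shat}W_B(x_B,\shat\,|s_B,y)=T_B(x_B|s_B),\tag{L3}
\end{align*}
for all $B$, all $i\in B$, and all values of the free arguments.

This is exactly the program of \cite[Section III]{jk19}. There $W_1,W_2,W_\emptyset$ are called $U,V,Q_{\Shat_1,\Shat_2|Y_1,Y_2}$, and $T_i$ is called $Q_{X_i|S_i}$. Each of (L1)--(L3) stands for four of the twelve families of equations listed there.

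\subsection{Duality}
A code, possibly randomized, with kernels $Q_{X_i|S_i}$ and $Q_{\Shat|Y}$ gives the feasible point $T_B=\prod_{i\in B}Q_{X_i|S_i}$, $W_B=T_B\,Q_{\Shat|Y}$. The cost of this point is the error probability of the code. Thus LPSW is feasible, and its cost is bounded below by zero. The duality theorem \cite[Section 7.4]{schrijver} states that a feasible linear program with a finite optimal value has the same value as its dual. Hence, for any code,
\begin{equation}\label{eq:relax}
\Pbb[\Shat\neq S]\geq\OPT(\SW)\geq\OPT(\LPSW)=\OPT(\DPSW).
\end{equation}

\section{From Counting Inequalities to the Metaconverse}\label{sec:main}

Fix any feasible point of LPSW and define
\[
c(s)=\sum_y W(y,s\,|s,y)\geq0 .
\]
For a code, $c(s)$ is the probability that the pair $s$ is decoded correctly. By (L1), each $T_B(\cdot|s_B)$ sums to one. So by (L3), the cost of the point is
\begin{equation}\label{eq:cost}
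\sum_sP(s)\Big(\sum_yT(y|s)-c(s)\Big)=1-\sum_sP(s)c(s).
\end{equation}
The following lemma says that once $s_B$ is fixed, the encoders in $A$ can distinguish at most $M_A$ values of $s_A$.

\begin{lemma}[Counting Inequalities]\label{lem:count}
For every $A\subseteq\{1,2\}$ and every $s_B$,
\begin{equation}\label{eq:count}
\sum_{s_A}c(s)\leq M_A .
\end{equation}
\end{lemma}
\begin{proof}
We have
\[
\sum_y\sum_{s_A}W(y,s\,|s,y)
\overset{(a)}{\leq}\sum_y\sum_{s_A}W_B(y_B,s\,|s_B,y)
\overset{(b)}{\leq}\sum_yT_B(y_B|s_B)
\overset{(c)}{=}M_A .
\]
Step $(a)$ holds because, by (L2), $W_B(y_B,s\,|s_B,y)$ is the sum of $W(x,s\,|s,y)$ over all $x$ with $x_B=y_B$, and $x=y$ is one of these. In $(b)$, the sum over $s_A$ consists of some of the terms of the sum over $\shat$ in (L3). In $(c)$, the sum over $y_B$ equals one for each of the $M_A$ values of $y_A$.
\end{proof}

We now prove \cite[Theorem IV.4]{jk19}, in which the functions $\phi_1,\phi_2,\phi_{12}$ below are written $\phi^{(1|2)},\phi^{(2|1)},\widehat\phi$.

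\begin{theorem}[Jose-Kulkarni Metaconverse]\label{thm:main}
For $\phi=(\phi_1,\phi_2,\phi_{12})$, a triple of nonnegative functions on $\Sscr$, let
\begin{align*}
F(\phi)={}&\sum_s\min\{P(s),\,\phi_1(s)+\phi_2(s)+\phi_{12}(s)\}\\
&-M_1\sum_{s_2}\max_{s_1}\phi_1(s)-M_2\sum_{s_1}\max_{s_2}\phi_2(s)-M_1M_2\max_s\phi_{12}(s).
\end{align*}
Then every code satisfies
\[
\Pbb[\Shat\neq S]\geq\OPT(\SW)\geq\OPT(\DPSW)\geq\sup_{0\leq\phi_1,\phi_2,\phi_{12}\leq P}F(\phi).
\]
\end{theorem}
\begin{proof}
Put $\phi_\emptyset=P-\min\{P,\phi_1+\phi_2+\phi_{12}\}$. Then $\phi_\emptyset\geq0$ and $P\leq\sum_A\phi_A$, where $A$ ranges over all four subsets of $\{1,2\}$. By Lemma~\ref{lem:count},
\begin{equation}\label{eq:chain}
\sum_sP(s)c(s)\leq\sum_A\sum_{s_B}\sum_{s_A}\phi_A(s)c(s)
\leq\sum_AM_A\sum_{s_B}\max_{s_A}\phi_A(s)=1-F(\phi).
\end{equation}
The equality holds because the term $A=\emptyset$ is $\sum_s\phi_\emptyset(s)$, which is one minus the first sum in $F$, and the other three terms are those subtracted in $F$. By \eqref{eq:cost}, every feasible point of LPSW therefore costs at least $F(\phi)$. Now apply \eqref{eq:relax}.
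\end{proof}

\begin{remark}[Origin of the Minimum]
The minimum in $F$ comes from the case $A=\emptyset$ of \eqref{eq:count}, which reads $c(s)\leq1$. This inequality accounts for the part of $P$ that the other three functions leave uncovered. Once it is included, the four bounds are simply added, and no nonlinear synthesis is needed.
\end{remark}

\begin{remark}[More Encoders]
Neither proof uses the number of encoders, or the restriction $\phi_A\leq P$. With $\{1,\dots,k\}$ in place of $\{1,2\}$, the same lines show that the $k$-encoder version of LPSW has value at least
\[
\sum_s\min\Big\{P(s),\sum_{A\neq\emptyset}\phi_A(s)\Big\}-\sum_{A\neq\emptyset}M_A\sum_{s_B}\max_{s_A}\phi_A(s)
\]
for all nonnegative functions $\phi_A$.
\end{remark}

\section{Discussion}\label{sec:disc}

Jose and Kulkarni \cite[Section V]{jk19} suggest looking within DPSW for bounds tighter than their metaconverse. In the present approach, any further linear inequality for $c$ can be added to \eqref{eq:chain}. We give one that does not follow from Lemma~\ref{lem:count}. For $t\in\Sscr$, let $L(t)=\{s: s_1=t_1\text{ or }s_2=t_2\}$. A code maps $L(t)$ into the union of one row and one column of $\Xscr_1\times\Xscr_2$, which has $M_1+M_2-1$ elements. This count also holds in the relaxation.

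\begin{proposition}[Row-and-Column Inequality]\label{prop:cross}
For every feasible point of LPSW and every $t\in\Sscr$,
\[
\sum_{s\in L(t)}c(s)\leq M_1+M_2-1 .
\]
\end{proposition}
\begin{proof}
Write $x\sim y$ if $x_1=y_1$ or $x_2=y_2$. Let $s\in L(t)$, say with $s_i=t_i$. Applying (L2) first at $s$ and then at $t$,
\[
W(y,s\,|s,y)\leq W_i(y_i,s\,|t_i,y)=\sum_{x:\,x_i=y_i}W(x,s\,|t,y)\leq\sum_{x:\,x\sim y}W(x,s\,|t,y).
\]
Summing over $s\in L(t)$ and $y$, and using (L3), gives $\sum_{s\in L(t)}c(s)\leq\sum_y\sum_{x:\,x\sim y}T(x|t)$. The right side equals $M_1+M_2-1$, since each $x$ satisfies $x\sim y$ for exactly that many $y$.
\end{proof}

\subsection{Illustrative Example: The Metaconverse Can Be Weaker than the Relaxation}
Let $\Sscr_1=\Sscr_2=\{0,1,2\}$ and $M_1=M_2=2$, and let $P$ be uniform on
\[
D=\{(0,1),(0,2),(1,0),(2,0)\}.
\]
The indicator function of $D$ satisfies all the inequalities \eqref{eq:count}. Since \eqref{eq:chain} uses nothing else about the nonnegative function $c$, it applies to this indicator and gives $F(\phi)\leq0$ for every $\phi$. As $F(0)=0$, the metaconverse equals $0$.

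On the other hand, $D\subseteq L((0,0))$, so Proposition~\ref{prop:cross} and \eqref{eq:cost} give $\OPT(\LPSW)\geq1/4$. Encoders that report whether $s_i=1$ send three distinct message pairs on $D$, and so attain error probability $1/4$. Hence
\[
\OPT(\SW)=\OPT(\DPSW)=\tfrac14>0=\sup_\phi F(\phi).
\]

\section{Conclusion}
The metaconverse of Jose and Kulkarni was proved by bounding the primal relaxation directly. One counting inequality holds for each subset of the encoders, and a weighted sum of these gives the theorem. The same method covers any number of encoders, and it yields a further inequality that is tight in an example where the metaconverse is zero.

\end{document}
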